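# Avalanches in slowly driven spin systems and the many-body adiabatic theorem without spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the adiabatic theorem without gap condition does not extend to quantum spin systems in the thermodynamic limit. We construct a smooth closed path of translation invariant, finite range Hamiltonians with unique product ground states, gapped except at a single instant, for which the density of excitations stays bounded away from zero in the adiabatic limit. As a counterpart we prove a many-body adiabatic theorem without gap condition for a class of Hamiltonians whose coupling constants vanish at most to finite order.

## 1 Introduction

A macroscopic quantum system that starts in its ground state and is driven slowly is expected to remain, locally, in its instantaneous ground state. If the spectral gap closes at some instant, excitations are produced near that instant. According to the Kibble–Zurek picture [Dz], their density tends to zero with the driving rate, so the closing of the gap affects only the speed of convergence.

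Two extensions of Kato's theorem [K] support this expectation. Avron and Elgart [AE] and Bornemann [Bo] showed that the gap condition can be dropped if the eigenprojection has finite rank and depends smoothly on time. Their result is not uniform in the volume. Bachmann, De Roeck and Fraas [BDF] proved an adiabatic theorem for local observables which is uniform in the volume, but requires a gap. It has remained open whether the two extensions can be combined. We show that they cannot.

To state the question, consider a spin system on $\mathbb Z^d$ with a finite dimensional space at each site, and write $A_x$ for the translate of a local operator $A$. Let $h(s)$, $s\in[-1,1]$, be self-adjoint operators supported in a fixed finite set. Suppose that $H(s)=\sum_x h_x(s)$ has a unique ground state $\omega_s$. The driven state solves
$$
\varepsilon\frac{d}{ds}\omega^\varepsilon_s(A)=i\sum_x\omega^\varepsilon_s\big([h_x(s),A]\big),\qquad \omega^\varepsilon_{-1}=\omega_{-1}, \tag{1}
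$$
and one asks whether
$$
\lim_{\varepsilon\to0}\omega^\varepsilon_s(A)=\omega_s(A)\quad\text{for all local }A. \tag{2}
$$
Some substitute for the smoothness of the eigenprojection is needed. In the XX chain in a varying magnetic field, for example, the ground state moves while $\omega^\varepsilon_s$ does not, because the magnetization is conserved. The natural hypothesis is that the states $\omega_s$ are connected by a smooth, locally generated flow, as they are in the gapped case. Its strongest form is that $\omega_s$ is the product state of a smooth family of single-site vectors.

Even this does not suffice. Our main result, Theorem 6, provides in every dimension a $C^\infty$ path with $h(-1)=h(1)\ge0$ and with such product states as unique ground states, of energy zero. The Hamiltonian is gapped for all $s\neq0$, and yet
$$
\liminf_{\varepsilon\to0}\ \omega^\varepsilon_1\big(h(1)\big)>0 . \tag{3}
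$$
Thus an arbitrarily slow cycle does a positive amount of work per site. For every finite $\kappa$ there is also a $C^\kappa$ example in which the gap is bounded below by a power of $|s|$.

The mechanism is easiest to see for homogeneous product states. Let each site be empty or carry a particle of one of three species $a,b,c$, with densities $p_a,p_b,p_c$. Three effects are combined.

- The passage through $s=0$ leaves behind a condensate of particles, whose density is a small power of $\varepsilon$.
- A weak interaction allows the reaction $a\to b+c$, which conserves $p_a+p_b$ and $p_a+p_c$. Driven slowly to completion, it maps
$$
(p_a,p_b,p_c)=(x,y,0)\ \longmapsto\ (0,x+y,x). \tag{4}
$$
If the roles of the species are permuted and the step is repeated, the densities grow like Fibonacci numbers.
- The gain in (4) does not depend on the coupling constant $g$, as long as $g\gg\varepsilon$. Infinitely many such stages, with rapidly decreasing couplings, can therefore accumulate at $s=0^+$ without spoiling smoothness.

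For given $\varepsilon$ the number of active stages is of order $\ln(1/\varepsilon)$, and this suffices to raise the density to order one. The empty state is the ground state during the entire avalanche.

The difficulty is to justify this mean-field picture. The last stages have a fixed coupling $g$ and take a time of order $1/\varepsilon$, far beyond the range of the usual mean-field estimates. Moreover, errors made in one stage are amplified by all later ones. We therefore prove in Section 2 an adiabatic theorem for dilute condensates, in which the amplification per stage is independent of the density, the coupling and the volume.

The proof solves a commutator equation only approximately and optimizes a regularization parameter at the end. This scheme is due to [AE], and we use it in the quantitative manner of [T1, T2]. In those works the regularization is spectral, while here it is an average over long blocks. We combine it with a modulated energy estimate, cf. [Br], and with the approach to de Finetti theorems through informationally complete measurements [CFS].

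Section 2 also contains a positive result, Theorem 1. For nonnegative combinations of finitely many interactions with a common ground state, (2) holds without any gap, provided the coefficients have only zeros of finite order. Our smooth counterexample belongs to this class except for the condition on the zeros.

We close with a comparison to earlier work. The theorem of [BDF] was extended to fermions in [MT], to small perturbations that close the gap in [T3], and to systems with a gap only in the bulk in [HT], see also [HW, BTW]. All these results start from a gapped ground state. Non-interacting fermions with a mobility gap are treated in [DEF]. The expansion for weakly interacting fermions in [GLMP] is uniform in the temperature under a gap condition.

On the negative side, Polkovnikov and Gritsev [PG] found a nonadiabatic regime in low dimensional harmonic models, and [BFG, De] study oscillators whose frequency passes through zero. These effects rely on modes that can absorb arbitrarily many quanta. Jakšić, Pillet and Tauber [JPT] derived an obstruction at positive temperature from the conservation of entropy. It does not apply to pure product states, which all have entropy zero. To our knowledge, no example was known in which (2) fails along a locally generated path of unique ground states.

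## 2 Two adiabatic theorems without gap condition

If a translation invariant state evolves according to (1), then $\sum_x\omega^\varepsilon_s([h_x,h])=0$. Hence the energy balance
$$
\frac{d}{ds}\,\omega^\varepsilon_s\big(h(s)\big)=\omega^\varepsilon_s\big(h'(s)\big) \tag{5}
$$
contains no negative power of $\varepsilon$. Both theorems of this section start from (5).

### 2.1 Assumptions and results

The first theorem is formulated in the frame that moves with the ground state. Passing to this frame adds a term $\varepsilon\tilde h(s)$ to the interaction. For a path of product states, $\tilde h(s)$ is a single-site operator.

**Assumption H.** *Let $h^1,\dots,h^N$ be local self-adjoint operators on $\mathbb Z^d$. Let $\omega$ be a translation invariant state such that $0=\omega(h^l)\le\omega'(h^l)$ for all $l$ and all translation invariant states $\omega'$. Let*
$$
h(s)=\sum_{l=1}^N f_l(s)\,h^l , \tag{6}
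$$
*where the $f_l\ge0$ are smooth and have only zeros of finite order. For every $s$, let $\omega$ be the only translation invariant state in which $h(s)$ has expectation zero.*

**Theorem 1.** *Assume H, and let $\tilde h(s)$ be a $C^1$ family of self-adjoint operators supported in a fixed finite set. Let $\omega^\varepsilon_s$ solve (1) with $h+\varepsilon\tilde h$ in place of $h$ and with initial state $\omega$. Then $\omega_s^\varepsilon(A)\to\omega(A)$ as $\varepsilon\to0$, uniformly in $s$, for every local $A$.*

The theorem covers all real analytic coefficients $f_l\geq 0$, and the gap may vanish for every $s$.

The second theorem concerns a ring $\mathbb Z_L$ with single-site space $\mathfrak h=\mathbb C^4$ and basis $e_0,\dots,e_3$. Here $e_0$ is the empty state. Let $n=1-|e_0\rangle\langle e_0|$, let $\pi_{xy}$ exchange the sites $x$ and $y$, and for an integer $m\ge4$ define the projections
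$$
t=\tfrac12(1-\pi_{01}),\qquad u=n_0n_1\cdots n_{m-1}. \tag{7}
$$
The exchange term $t$ vanishes on homogeneous product states. The repulsion $u$ singles out the empty state among them, but costs only $\rho^m$ at density $\rho$.

Let $\mathcal M$ be the space of Hermitian $4\times4$ matrices with the Hilbert–Schmidt norm $|\cdot|$, and let $\mathcal P\subset\mathcal M$ be the set of rank one projections. The *symbol* of a self-adjoint operator $A$ on the sites $0,\dots,3$ is $a(\gamma)=\operatorname{tr}(A\gamma^{\otimes4})$. For functions on $\mathcal M$ we put
$$
\{a,F\}(\gamma)=\operatorname{tr}\big(\nabla a(\gamma)\; i[\nabla F(\gamma),\gamma]\big). \tag{8}
$$
This is the derivative of $a$ along the flow $\dot\gamma=i[\nabla F,\gamma]$. On $\mathcal P$ it depends only on the restrictions of $a$ and $F$ to $\mathcal P$.

**Assumption W$(\rho,C_*)$.** *For $\theta\in[0,\pi/2]$ let $W(\theta)$ be a self-adjoint operator on the sites $0,\dots,3$ with symbol $w_\theta$. Let $F_\theta\in C^3(\mathcal M,\mathbb R)$, and let $q$ be a real diagonal $4\times 4$ matrix. Assume that $W$ and $F$ are $C^1$ in $\theta$ and that the following holds.*

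*(i) $\|W\|+\|\partial_\theta W\|+\|\partial_\theta F\|_\infty\le C_*$, and*
$$
\|\nabla^lF\|_\infty\le C_*\,\rho^{1-l/2},\qquad l=0,1,2,3. \tag{9}
$$
*(ii) On $\mathcal P$ one has $w_\theta\ge0$ and*
$$
\partial_\theta w_\theta+\{w_\theta,F_\theta\}\le C_*\,w_\theta . \tag{10}
$$
*(iii) $W$ commutes with $q_0+\dots+q_3$, and $F(e^{i\alpha q}\gamma e^{-i\alpha q})=F(\gamma)$ for all $\alpha\in\mathbb R$.*

Condition (10) says that the flow of $F$ carries the zero set of $w_\theta$ along with $\theta$. It takes the place of the commutator equation. Condition (9) is the natural scaling for a function which is concentrated on states of density of order $\rho$.

For a normalized, translation invariant vector $\psi$ we write $\langle A\rangle=\langle\psi,A\psi\rangle$, $\bar t=\langle t\rangle$ and $\bar u=\langle u\rangle$. Given $g>0$ we set
$$
\mathcal E=\bar t+\bar u+g\langle W\rangle,\qquad \eta=\mathcal E/g . \tag{11}
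$$

**Theorem 2.** *For every $C_*$ there is a constant $K$, independent of $m$, and for every $m$ there is $\rho_*>0$, with the following property. Assume W$(\rho,C_*)$ with $\rho\le\rho_*$. Let $\rho^{m/10}\le g\le\rho^3$, $L\ge1/g$ and $\mu\in\mathbb R$. Let $\theta:[s_-,s_+]\to[0,\pi/2]$ be nondecreasing and $C^2$, with*
$$
\theta'(s_\pm)=0,\qquad \varepsilon\int_{s_-}^{s_+}\big(|\theta''|+\theta'^2\big)\,ds\le g^{4/3}.
$$
*Then every normalized, translation invariant solution of*
$$
i\varepsilon\,\psi'=\sum_x\big(t_x+u_x+gW_x(\theta(s))+\mu q_x\big)\psi
$$
*satisfies*
$$
\eta(s_+)\le K\big(\max\{\eta(s_-),0\}+g^{1/6}\big). \tag{12}
$$

Note that $\mu$ is arbitrary. It can be chosen so large that the empty state is the ground state, while the solution stays close to the condensate selected by $w_\theta$.

### 2.2 Proof of Theorem 1

Let $E^\varepsilon_l(s)=\omega^\varepsilon_s(h^l)\ge0$ and $\Delta^\varepsilon=\sum_l f_lE_l^\varepsilon$. By (5),
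$$
\Delta^\varepsilon(s)=\int_{-1}^s\sum_l f_l'\,E^\varepsilon_l\,ds'+O(\varepsilon).
$$
The set of translation invariant states is weak-$*$ compact. By the uniqueness in Assumption H, translation invariant states $\omega'_j$ therefore converge to $\omega$ whenever $\omega'_j(h(s_j))\to0$ for some sequence $s_j$. This has two consequences. It suffices to prove that $\Delta^\varepsilon\to0$ uniformly. Also, there is a continuous function $\varpi$ with $\varpi(0)=0$ and $E^\varepsilon_l\le\varpi(\Delta^\varepsilon)$.

Every sequence $\varepsilon\to0$ has a subsequence along which $E_l^\varepsilon\to E_l$ weak-$*$ in $L^\infty$ and $\Delta^\varepsilon\to\Delta$ uniformly. The function $\Delta$ is Lipschitz, $\Delta(-1)=0$, and almost everywhere
$$
\Delta=\sum_l f_lE_l,\qquad \Delta'=\sum_l f_l'E_l,\qquad 0\le E_l\le\varpi(\Delta). \tag{13}
$$
It remains to show that $\Delta$ vanishes on a right neighborhood of each of its zeros. Shift such a zero to $s=0$, and let $r_l\ge0$ be the order of vanishing of $f_l$ there. For small $s>0$ we have $f_l'\le(r_l/s+C)f_l$ and $|f_l'|\le Cs^{r_l-1}$. So for every integer $r\ge0$,
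$$
\Delta'\le\Big(\frac rs+C\Big)\Delta+C\sum_{l:\,r_l>r}s^{r}\,\varpi(\Delta).
$$
Suppose that $\Delta=o(s^r)$ as $s\downarrow0$, which is true for $r=0$. Then $y=s^{-r}e^{-Cs}\Delta$ satisfies $y(0^+)=0$ and $y'\le o(1)$. Hence $\Delta=o(s^{r+1})$. By induction we reach $r=\max_l r_l$. Then the sum is empty, so $y'\le0$ and $\Delta=0$ for small $s>0$. $\square$

### 2.3 Proof of Theorem 2

In this subsection $C$ and the constants in $O(\cdot)$ depend only on $C_*$, while $C_m$ may also depend on $m$.

We first turn $F$ into an operator. Let $d\varphi$ be the invariant probability measure on the unit sphere of $\mathfrak h$, and put
$$
M(d\varphi)=4|\varphi\rangle\langle\varphi|\,d\varphi,\qquad \hat\gamma(\varphi)=5|\varphi\rangle\langle\varphi|-1 .
$$
This is a standard estimator in quantum tomography [GKKT]. From $\int|\varphi\rangle\langle\varphi|\,\langle\varphi,A\varphi\rangle\,d\varphi=(A+\operatorname{tr}A)/20$ one obtains $\int M=1$ and $\int\operatorname{tr}(A\hat\gamma)\,M=A$. For a bounded function $G$ of $(\varphi_x)_{x\in\mathbb Z_L}$ let
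$$
\operatorname{Op}(G)=\int G\,\bigotimes_xM(d\varphi_x),\qquad \mathbb E\,G=\langle\operatorname{Op}(G)\rangle .
$$
The map $\operatorname{Op}$ is positive and unital. Thus $\mathbb E$ is the expectation of a probability measure, $\|\operatorname{Op}(G)\|\le\sup|G|$, and $\|\operatorname{Op}(G)\psi\|^2\le\mathbb E|G|^2$. Moreover, $\operatorname{Op}(G)$ acts only on the sites on which $G$ depends, and $\operatorname{Op}$ is multiplicative on functions of disjoint sets of sites. With $\hat\gamma_x=\hat\gamma(\varphi_x)$ we have, for distinct sites,
$$
\operatorname{Op}\big(\operatorname{tr}(A\,\hat\gamma_{x_1}\otimes\dots\otimes\hat\gamma_{x_l})\big)=A_{x_1\dots x_l}. \tag{14}
$$
Fix an integer $R$. For any set $B$ of sites let $\gamma_B=R^{-1}\sum_{x\in B}\hat\gamma_x$. We define the corrector
$$
X=\sum_B\operatorname{Op}\big(F(\gamma_B)\big),
$$
where the sum runs over all $L$ intervals $B$ of $R$ sites. The next lemma controls its commutators with the terms of the Hamiltonian.

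**Lemma 3.** *Let $F$ satisfy (9), with $\rho$ sufficiently small depending on $m$ and $C_*$. Let $1/\rho\le R\le L/4$, let $\psi$ be normalized and translation invariant, and put $\delta=R\,\bar t^{\,1/2}+R^{-1/2}$. Then there is a probability measure $\mathbb P$ on $\mathcal P$ such that, for every self-adjoint $A$ on the sites $0,\dots,3$ with symbol $a$,*
$$
\Big|\langle A\rangle-\int a\,d\mathbb P\Big|\le C\|A\|\,\delta, \tag{15}
$$
$$
\Big|\langle i[A,X]\rangle-\int\{a,F\}\,d\mathbb P\Big|\le C\|A\|\,\delta. \tag{16}
$$
*Furthermore,*
$$
|\langle[t,X]\rangle|\le C\,(\bar t+R^{-3}), \tag{17}
$$
$$
|\langle[u,X]\rangle|\le3(\bar t+\bar u)+C_m\,(R^{-3}+\rho^{m/8}). \tag{18}
$$

We first deduce the theorem from the lemma. The errors $g\delta$ and $R^{-3}$ are balanced by the choice $R=\lceil g^{-2/5}\rceil$, which is admissible for small $\rho_*$. With this choice $R^{-3}+\rho^{m/8}\le2g^{6/5}$, and for every constant $C$,
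$$
Cg\delta\le\tfrac12\bar t+C'g^2R^2+CgR^{-1/2}\le\tfrac12\bar t+C''g^{6/5}.
$$
Together with (15) and $w\ge0$ this gives
$$
D:=\bar t+\bar u+g\int w\,d\mathbb P\ \le\ 2\mathcal E+Cg^{6/5}. \tag{19}
$$

Now let $\widetilde{\mathcal E}=\mathcal E+\varepsilon\theta'L^{-1}\langle X\rangle$. By (iii) and the unitary covariance of $M$, the charge $\sum_xq_x$ commutes with $X$. It also commutes with the Hamiltonian. Using (5) and translation invariance we find
$$
\widetilde{\mathcal E}'=\theta'\Big(g\langle\partial_\theta W\rangle+\langle i[t+u+gW,X]\rangle\Big)+O\big(\varepsilon(|\theta''|+\theta'^2)\big).
$$
By Lemma 3, (10) and (19), the expression in large brackets is at most
$$
g\int\big(\partial_\theta w+\{w,F\}\big)\,d\mathbb P+Cg\delta+C(\bar t+\bar u)+C_mg^{6/5}\ \le\ CD+C_mg^{6/5}\ \le\ C\mathcal E+C_mg^{6/5}.
$$
Consequently
$$
\widetilde{\mathcal E}'\le C\theta'\widetilde{\mathcal E}+C_m\theta'g^{6/5}+C\varepsilon(|\theta''|+\theta'^2).
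$$
Since $\int\theta'\le\pi/2$ and $\widetilde{\mathcal E}(s_\pm)=\mathcal E(s_\pm)$, Gronwall's inequality yields
$$
\mathcal E(s_+)\le e^{C\pi/2}\big(\max\{\mathcal E(s_-),0\}+C_mg^{6/5}+Cg^{4/3}\big).
$$
For small $\rho_*$ the last two terms add up to at most $g^{7/6}$. This proves (12) with $K=e^{C\pi/2}$. $\square$

*Proof of Lemma 3.* We may assume that $\|A\|\le1$.

*Step 1: the measure $\mathbb P$.* We have $\|(1-\pi_{x,x+1})\psi\|=2\bar t^{\,1/2}$. A transposition within an interval of $\ell$ sites is a product of at most $2\ell$ adjacent ones. So if $\pi$ is a product of $l$ transpositions within such an interval, then
$$
\|(1-\pi)\psi\|\le4l\ell\,\bar t^{\,1/2},\qquad 0\le 1-\operatorname{Re}\langle\pi\rangle=\tfrac12\|(1-\pi)\psi\|^2 . \tag{20}
$$
By (14), $\mathbb E\operatorname{tr}(\hat\gamma_{x_1}\cdots\hat\gamma_{x_l})$ is the expectation of a cyclic permutation if the sites are distinct. Among the $l$-tuples in an interval of $R$ sites, $l\le4$, those with a repeated site form a fraction $O(1/R)$. Let $B,B'$ be adjacent intervals of $R$ sites. It follows that $\mathbb E\operatorname{tr}\gamma_B^l$ for $l=2,3,4$ and $\mathbb E\operatorname{tr}(\gamma_B\gamma_{B'})$ all equal $1+O(\delta^2)$. Expanding the squares we get
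$$
\mathbb E|\gamma_B^2-\gamma_B|^2+\mathbb E|\gamma_B-\gamma_{B'}|^2\le C\delta^2 . \tag{21}
$$
The matrix $\gamma_B$ is bounded and has trace one. Each of its eigenvalues lies within $2|\gamma_B^2-\gamma_B|$ of $\{0,1\}$, and if this quantity is small, exactly one eigenvalue is close to $1$. Hence $\mathbb E\operatorname{dist}(\gamma_B,\mathcal P)\le C\delta$. Let $\mathbb P$ be the law of a measurably chosen point of $\mathcal P$ nearest to $\gamma_B$. By translation invariance it does not depend on $B$.

*Step 2: proof of (15) and (16).* Let $G$ be a function on $\mathcal M$ with $\|G\|_\infty+\|\nabla G\|_\infty\le C$. For an ordered set $Y$ of four distinct sites in $B$, let $A_Y$ be $A$ acting on $Y$. We claim that
$$
\big\langle A_Y\operatorname{Op}(G(\gamma_{B\setminus Y}))\big\rangle=\int a\,G\,d\mathbb P+O(\delta). \tag{22}
$$
The left side differs by $O(1/R)$ from $\langle A_Y\operatorname{Op}(G(\gamma_B))\rangle$. The operator $\operatorname{Op}(G(\gamma_B))$ commutes with all permutations of $B$. So by (20) the left side changes only by $O(\delta)$ when $Y$ is changed, and we may average over $Y$. By (14) it equals
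$$
\mathbb E\Big[\operatorname{tr}\Big(A\bigotimes_{y\in Y}\hat\gamma_y\Big)\,G(\gamma_B)\Big]+O(1/R),
$$
whose average over $Y$ is $\mathbb E[a(\gamma_B)G(\gamma_B)]+O(1/R)$. Step 1 now gives (22). The choice $G=1$ proves (15).

Let $\sigma^\alpha$ be an orthonormal basis of $\mathcal M$, with corresponding partial derivatives $\partial_\alpha$. For $|Y|\le4$, Taylor's formula, (9) and (14) give
$$
\operatorname{Op}(F(\gamma_B))=\operatorname{Op}(F(\gamma_{B\setminus Y}))+\frac1R\sum_{y\in B\cap Y}\sum_\alpha\sigma_y^\alpha\operatorname{Op}\big(\partial_\alpha F(\gamma_{B\setminus Y})\big)+O(R^{-2}). \tag{23}
$$
Take $Y=\{0,\dots,3\}$. The at most six intervals that meet $Y$ without containing it contribute $O(1/R)$ to $[A,X]$. For each of the $R-3$ intervals containing $Y$ we insert (23). We then apply (22) to the operator $i[A,\sum_{y\in Y}\sigma_y^\alpha]$, with $G=\partial_\alpha F$. This proves (16), because
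$$
\sum_\alpha\partial_\alpha F(\gamma)\,\operatorname{tr}\Big(i\Big[A,\sum_{y\in Y}\sigma^\alpha_y\Big]\gamma^{\otimes4}\Big)=\{a,F\}(\gamma).
$$

*Step 3: proof of (17).* An interval containing both or neither of the sites $0,1$ does not contribute to $[t,X]$. Only $B_-=\{1-R,\dots,0\}$ and $B_+=\{1,\dots,R\}$ remain. We use (23) with $Y=\{0,1\}$ and write $G^\alpha_\pm=\operatorname{Op}(\partial_\alpha F(\gamma_{B_\pm\setminus Y}))$. Since $t$ commutes with $\sigma_0^\alpha+\sigma_1^\alpha$, we obtain $[t,X]=[t,S]$ with the self-adjoint operator
$$
S=\frac1R\sum_\alpha\sigma_0^\alpha\,(G^\alpha_--G^\alpha_+)+O(R^{-2}).
$$
By (9) with $l=2$ and (21),
$$
\|(G^\alpha_--G^\alpha_+)\psi\|^2\le C\,\mathbb E|\gamma_{B_-}-\gamma_{B_+}|^2+CR^{-2}\le C\delta^2 .
$$
Therefore $|\langle[t,X]\rangle|\le2\bar t^{\,1/2}\|S\psi\|\le C\bar t^{\,1/2}(\bar t^{\,1/2}+R^{-3/2})$, which implies (17).

*Step 4: proof of (18).* Let $Y=\{0,\dots,m-1\}$, and let $P$ project onto the states with at least $m-2$ particles in $Y$. For each of the at most $2R$ intervals meeting $Y$ we expand $F(\gamma_B)$ around $\gamma_{B\setminus Y}$, this time to second order. By (9) and $R\ge1/\rho$ we get $[u,X]=[u,S+S']$, where $S,S'$ are self-adjoint and
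$$
\|S\|\le C_m\rho^{1/2},\qquad\|S'\|\le C_m\rho^{-1/2}R^{-2}.
$$
Here $S$ is a sum of operators each of which acts on at most two sites of $Y$. Thus $uS=uSP$, and
$$
|\langle[u,X]\rangle|\le2\bar u^{1/2}\big(\|S\|\langle P\rangle^{1/2}+\|S'\|\big)\le2\bar u+C_m\rho\,\langle P\rangle+C_mR^{-3}. \tag{24}
$$

To bound $\langle P\rangle$, choose an interval of $\ell=\lceil\rho^{-1/8}\rceil$ sites containing $Y$, and let $\mathcal N$ be the number of particles in it. Let $\bar n_l$ be the average of $\langle\prod_{y\in Y'}n_y\rangle$ over its subsets $Y'$ with $l$ elements, so that $\bar n_l=\langle\binom{\mathcal N}{l}\rangle/\binom{\ell}{l}$. Any two such subsets are related by at most $l$ transpositions. Hence (20) gives
$$
\langle P\rangle\le C_m(\bar n_{m-2}+\ell^2\bar t),\qquad \bar n_m\le C_m(\bar u+\ell^2\bar t).
$$
From $\binom{\mathcal N}{m-2}\le C_m\big(\binom{\mathcal N}{m}+1\big)$ we also have $\bar n_{m-2}\le C_m(\ell^2\bar n_m+\ell^{2-m})$. Altogether
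$$
\rho\,\langle P\rangle\le C_m\rho\,\big(\ell^4(\bar t+\bar u)+\ell^{2-m}\big)\le C_m\big(\rho^{1/2}(\bar t+\bar u)+\rho^{m/8}\big).
$$
For small $\rho$, inserting this into (24) proves (18). $\square$

## 3 Breakdown of the adiabatic limit for a spin chain

We begin with a single stage of the avalanche. Let $\tau=(1+\sqrt5)/2$ and $\rho_k=\tau^{-k}$, so that $\rho_{k-1}=\rho_k+\rho_{k+1}$. For $k\ge10$ let $(a,b,c)$ be the permutation of $(1,2,3)$ congruent to $(k,k-1,k+1)$ modulo $3$. For $\theta\in[0,\pi/2]$ define the unit vector $\xi=\xi^k(\theta)\in\mathfrak h$ by
$$
\xi_a=\sqrt{\rho_k}\cos\theta,\quad \xi_b=\sqrt{\rho_{k+1}+\rho_k\sin^2\theta},\quad \xi_c=\sqrt{\rho_k}\sin\theta,\quad \xi_0=\sqrt{1-r}, \tag{25}
$$
where $r=\rho_{k-1}+\rho_k\sin^2\theta$ is the total density. This path realizes (4), and $\xi^k(\pi/2)=\xi^{k-1}(0)$. We abbreviate $\xi^k=\xi^k(0)$.

With $E_{ij}=|e_i\rangle\langle e_j|$ and $z=\xi_0\xi_1\xi_2\xi_3$, let $q^k=n+E_{aa}$ and
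$$
\begin{aligned}
W^k(\theta)={}&r\sum_{i=1}^3(E_{ii}-\xi_i^2)\otimes(E_{ii}-\xi_i^2)\otimes1\otimes1+E_{00}\otimes E_{11}\otimes E_{22}\otimes E_{33}\\
&-z\,(E_{ab}\otimes E_{0c}+E_{ba}\otimes E_{c0})\otimes1\otimes1+z^2 .
\end{aligned} \tag{26}
$$
At $\gamma=|\varphi\rangle\langle\varphi|\in\mathcal P$ the symbol of $W^k(\theta)$ is
$$
w_\theta=r\sum_{i=1}^3(p_i-\xi_i^2)^2+|Z-z|^2,\qquad p_i=|\varphi_i|^2,\quad Z=\bar\varphi_0\bar\varphi_a\varphi_b\varphi_c . \tag{27}
$$
At both ends of the stage $z=0$. There $W^k$ is diagonal, and $W^k(\pi/2)=W^{k-1}(0)$. The proofs of the two propositions below follow the statement of the main theorem.

**Proposition 4.** *There is an absolute constant $C_*$ such that, for all $k\ge10$, $W^k$ and $q^k$ satisfy Assumption W$(\rho_k,C_*)$ with a suitable $F$.*

Let $K$ be the corresponding constant in Theorem 2. Fix an integer $\beta\ge24$ with $\tau^{\beta/6}\ge2K$, and put $m=4000\beta$. Fix the regularity $\kappa\in\{2,3,\dots,\infty\}$, and finally a large integer $k_0$, depending on all previous choices. Define
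$$
k_j=400^jk_0,\qquad g_j=\rho_{k_j}^{\,\beta},\qquad g(k)=g_j\ \text{ for }k_{j-1}<k\le k_j . \tag{28}
$$
Then $g_{j+1}=g_j^{400}$ and $\rho_k^{m/10}\le g(k)\le\rho_k^\beta$.

Let $s_k=1/k$ if $\kappa=\infty$, and $s_k=\rho_k^{1/(4\kappa)}$ otherwise. We use the time intervals
$$
I_k=[s_{k+1},s_k],\qquad J_j=[-s_{k_j},-s_{k_{j+1}}].
$$
For $k\geq k_0$ we have $|I_k|\ge\rho_k^{1/2}$, and $|J_j|\ge|I_{k_j}|$. Every change of a parameter below is a convex interpolation by one fixed smooth monotone step function, constant near its endpoints and rescaled to the interval in question. Interpolated unit vectors are normalized.

*Before the gap closes.* For $s\le0$ let
$$
h(s)=t+u^{\phi(s)}+\mu(s)\,n_0^{\phi(s)},\qquad n^\phi=1-|\phi\rangle\langle\phi|,\quad u^\phi=n_0^\phi\cdots n^\phi_{m-1}. \tag{29}
$$
On $[-1,-s_{k_0}]$ the pair $(\mu,\phi)$ moves from $(1,e_0)$ to $(g_0,\xi^{k_0})$. On the first half of $J_j$ we keep $\phi=\xi^{k_j}$ and lower $\mu$ from $g_j$ to $g_{j+1}$. On the second half we keep $\mu$ fixed and move $\phi$ to $\xi^{k_{j+1}}$. Finally $\mu(0)=0$, and $\phi(s)=e_0$ for all $s\ge0$.

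*The avalanche.* The vector $e_0^{\otimes4}$ is an eigenvector of $W=W^k(\theta)$. Let $w^0$ be the eigenvalue. Since $\|W-w^0\|\le2C_*$, we can fix $C_0$ such that $W-w^0+C_0(n_0+\dots+n_3)\ge n_0$ for all $k$ and $\theta$. For $s\in I_k$ with $k>k_0$ let
$$
h(s)=t+u+g(s)\Big(W^k(\theta(s))-w^0+C_0\sum_{y=0}^3q_y(s)\Big). \tag{30}
$$
On the first half of $I_k$ we keep $\theta=0$, while $g$ moves from $g(k+1)$ to $g(k)$ and $q$ moves from $q^{k+1}$ to $q^k$. On the second half $g$ and $q$ are fixed and $\theta$ increases from $0$ to $\pi/2$.

*Closing the loop.* On $[s_{k_0+1},1]$ we interpolate between $h(s_{k_0+1})$ and $h(1)=t+u+n_0=h(-1)$. During this last part the particle number is conserved.

As usual, a state $\omega$ of the infinite system is called a ground state if $\sum_x\omega(A^*[h_x,A])\ge0$ for all local $A$.

**Proposition 5.** *The families $h$ and $\phi$ are $C^\kappa$. The operator $h(s)$ annihilates $\phi(s)^{\otimes m}$, and*
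$$
h(s)\ge t+u^{\phi(s)}+\Gamma(s)\,n_0^{\phi(s)} \tag{31}
$$
*with $\Gamma(0)=0$ and $\Gamma(s)>0$ for $s\ne0$. If $\kappa<\infty$, then $\Gamma(s)\ge c|s|^\nu$ for some $c,\nu>0$. For every $s$, including $s=0$, the product state of $\phi(s)$ is the only ground state of the infinite chain.*

By (31) the gap is at least $\Gamma(s)$, on every ring and in the infinite chain. At $s=0$ the ground state energy lies at the bottom of the one-particle band $1-\cos p$.

**Theorem 6.** *Let $d\ge1$ and $\kappa\in\{2,3,\dots,\infty\}$. On $\mathbb Z^d$ with single-site space $\mathbb C^{16}$ there is a $C^\kappa$ family of finite range interactions $h(s)\ge0$ with $h(-1)=h(1)$, together with a $C^\kappa$ family of unit vectors $\Phi(s)\in\mathbb C^{16}$, such that the following holds.*

*(i) For every $s\in[-1,1]$ the product state $\omega_s$ of $\Phi(s)$ is the only ground state, and $\omega_s(h(s))=0$.*

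*(ii) For $s\neq0$ the Hamiltonian has a spectral gap, uniformly in the volume. If $\kappa<\infty$, the gap is at least $c|s|^\nu$ for some $c,\nu>0$.*

*(iii) The solution of (1) satisfies*
$$
\liminf_{\varepsilon\to0}\ \omega_1^\varepsilon\big(h(1)\big)\ \ge\ \liminf_{\varepsilon\to0}\ \omega_1^\varepsilon\big(1-|\Phi(1)\rangle\langle\Phi(1)|\big)\ >\ 0 . \tag{32}
$$
*The bound (32) also holds on any family of tori of side $L\ge\varepsilon^{-2}$.*

**Remark 7.** On a fixed torus the projection onto $\bigotimes_x\Phi(s)$ is $C^2$, and it is the ground state projection for all $s\ne0$. So the adiabatic theorem holds there by [AE, T1]. Theorem 6 shows that the limits $\varepsilon\to0$ and $L\to\infty$ do not commute. The range of the interaction is large, but grouping sites turns it into a nearest neighbor interaction. ◇

**Remark 8.** For $\kappa=\infty$ and large $C_0$, the example has the form (6) in the frame moving with $\phi(s)$. To see this, consider the self-adjoint operators on four sites that annihilate $e_0^{\otimes4}$. In this finite dimensional space $n_0+\dots+n_3$ is an interior point of the positive cone, and hence of a cone spanned by a basis of positive operators. For large $C_0$ this cone contains all $W-w^0+C_0(n_0+\dots+n_3)$. The remaining terms are nonnegative multiples of fixed positive operators. Thus Assumption H holds except for the condition on the zeros, which therefore cannot be dropped from Theorem 1. We do not know whether there is a real analytic counterexample outside the class (6). ◇

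*Proof of Proposition 4.* Write $\rho=\rho_k$ and $\lambda=(\xi_0\xi_b)^{-1}$. Then $\lambda+|\partial_\theta\lambda|\le C\rho^{-1/2}$ and $\rho\le r\le3\rho$. Choose $\zeta\in C_c^\infty((-6,6))$ with $\zeta=1$ on $[-5,5]$, and set
$$
F_\theta(\gamma)=-2\lambda\;\zeta\Big(\rho^{-1}\sum_{i=1}^3|\gamma_{i0}|^2\Big)\,\zeta\big(12(1-\gamma_{00})\big)\,\frac{\operatorname{Im}(\gamma_{b0}\gamma_{c0}\gamma_{0a})}{\gamma_{00}} .
$$
This is $\lambda\rho^{3/2}$ times a fixed smooth, compactly supported function of $\gamma_{00}$ and the $\gamma_{i0}/\sqrt\rho$. Hence (i) holds. Condition (iii) holds because $q^k$ assigns the charges $0,2,1,1$ to $e_0,e_a,e_b,e_c$. By (27) we have $w\ge0$ on $\mathcal P$, so only (10) remains.

Let $\bar p=p_1+p_2+p_3$, $\Delta p_i=p_i-\xi_i^2$ for $i=1,2,3$, and $\Delta Z=Z-z$. On the part of $\mathcal P$ where $\bar p<5\rho$, both cutoffs equal one and $F=-2\lambda\operatorname{Im}Z$. There the flow of $F$ is induced by
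$$
\dot\varphi_0=-\lambda\bar\varphi_a\varphi_b\varphi_c,\quad \dot\varphi_a=-\lambda\bar\varphi_0\varphi_b\varphi_c,\quad \dot\varphi_b=\lambda\varphi_0\varphi_a\bar\varphi_c,\quad \dot\varphi_c=\lambda\varphi_0\varphi_a\bar\varphi_b .
$$
Consequently $\dot p_b=\dot p_c=-\dot p_a=2\lambda\operatorname{Re}Z$ and $\dot Z=\lambda\Pi(p)$, where
$$
\Pi(p)=p_0p_a(p_b+p_c)-p_bp_c(p_0+p_a).
$$
By (25), $\xi(\theta)$ solves the same equations with $\theta$ as time. Therefore
$$
\partial_\theta w+\{w,F\}=(\partial_\theta r)|\Delta p|^2+4r\lambda\,(\Delta p_b+\Delta p_c-\Delta p_a)\operatorname{Re}\Delta Z+2\lambda\big(\Pi(p)-\Pi(\xi^2)\big)\operatorname{Re}\Delta Z ,
$$
where $\xi^2$ stands for $(\xi_0^2,\dots,\xi_3^2)$. In this region $|\Pi(p)-\Pi(\xi^2)|\le C\rho|\Delta p|$. So the right side is at most $C(\rho|\Delta p|^2+\rho^{1/2}|\Delta p||\Delta Z|)\le Cw$.

Where $\bar p\ge4\rho$, we have $w\ge r(\bar p-r)^2/3\ge\rho^3/3$. It follows that $|\partial_\theta w|\le C(w+\rho^{3/2}w^{1/2})\le Cw$. The function $F$ vanishes on $\mathcal P$ for $\bar p>12\rho$. For $\bar p\le12\rho$, (9) gives $|\dot\varphi|\le C\rho^{1/2}$, and hence $|\dot p_i|\le C\rho$ and $|\dot Z|\le C\rho^{3/2}$. Thus $|\{w,F\}|\le C\rho^{3/2}w^{1/2}\le Cw$ as well. $\square$

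*Proof of Proposition 5.* Away from $s=0$ the families are smooth. On $I_k$, and on $J_j$ with $k=k_j$, the $l$-th derivatives of $h(s)-h(0)$ and $\phi(s)-e_0$ are bounded by $C_l\rho_k^{1/2}|I_k|^{-l}$. This tends to zero as $k\to\infty$ for each finite $l\le\kappa$, which proves the regularity.

By construction $h(s)$ annihilates $\phi(s)^{\otimes m}$. Since $q(s)\ge n$, (31) holds with $\Gamma=\mu$ for $s\le0$, with $\Gamma=g$ during the avalanche, and with $\Gamma=g_1$ afterwards. On $I_k$ we have $\Gamma\ge\rho_{k+1}^{400\beta}$, and on $J_j$ we have $\Gamma\ge\rho_{k_j}^{400\beta}$. For finite $\kappa$ this gives $\Gamma\ge c|s|^\nu$ with $\nu=1600\beta\kappa$.

For the uniqueness fix $s$ and write $n,u$ for $n^\phi,u^\phi$. Suppose first that all $t_x$ and $u_x$ have expectation zero in some state. Then the state is invariant under finite permutations, and almost surely no $m$ sites are occupied together. Averaging over $\ell$ sites shows that each $n_x$ has expectation at most $m/\ell$, for every $\ell$. So the state is the product state of $\phi$.

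Now let $\omega$ be any ground state. By [BR, Theorem 6.2.52], for every finite interval $\Lambda$ it minimizes the sum of the terms $h_x$ meeting $\Lambda$, among all states that agree with $\omega$ outside $\Lambda$. We compare with the state obtained by putting $\phi$ on each site of $\Lambda$. In that state only the at most $2m$ terms crossing the boundary contribute. Hence
$$
\sum_{x:\ \operatorname{supp}h_x\cap\Lambda\neq\emptyset}\omega(h_x)\le C\sum_{y\notin\Lambda,\ \operatorname{dist}(y,\Lambda)\le m}\omega(n_y). \tag{33}
$$
The right side is bounded uniformly in $\Lambda$, so $\sum_x\omega(h_x)<\infty$. By the previous paragraph, the translates of $\omega$ to $\pm\infty$ then converge to the product state. The right side of (33) therefore tends to zero as $\Lambda\uparrow\mathbb Z$. Thus $\omega(h_x)=0$ for all $x$, and $\omega$ is the product state. $\square$

*Proof of Theorem 6.* We first treat the single chain constructed above. Let $j$ be large and
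$$
g_j^{40}\le\varepsilon\le g_j^2 . \tag{34}
$$
Let $\psi(s)$ solve the Schrödinger equation on the ring of length $L=\lceil\varepsilon^{-2}\rceil$, with $\psi(-1)=e_0^{\otimes L}$. For $0<s\le s_{k_0+1}$ define $\eta(s)$ by (11), with the current values of $g$ and $W$. This is a continuous function. The following lemma, proved at the end of the section, says that the system enters stage $k_j$ close to the right condensate.

**Lemma 9.** *If $j$ is sufficiently large and (34) holds, then $\eta(s_{k_j+1})\le g_j^{1/6}=\rho_{k_j}^{\beta/6}$.*

We claim that
$$
\eta(s_{k+1})\le\rho_k^{\beta/6}\qquad\text{for }k=k_j,\ k_j-1,\ \dots,\ k_0 . \tag{35}
$$
Assume this for some $k>k_0$. On the first half of $I_k$ the operator $W$ is constant and diagonal, so $\sum_xq_x(s)$ commutes with $\sum_x(t_x+u_x+gW_x)$. Hence $\mathcal E'=g'\langle W\rangle$, and
$$
\eta'=-\frac{g'}{g^2}\,(\bar t+\bar u)\le0 .
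$$
On the second half Theorem 2 applies with $\rho=\rho_k$ and $g=g(k)\ge g_j$. Indeed, $\rho^{m/10}\le g\le\rho^3$ by (28), $L\ge1/g$, and
$$
\varepsilon\int(|\theta''|+\theta'^2)\,ds\le Cg^2\rho_k^{-1/2}\le g^{4/3}.
$$
We conclude that $\eta(s_k)\le2K\rho_k^{\beta/6}\le\rho_{k-1}^{\beta/6}$. This proves (35) by induction.

Now consider the time $s_{k_0+1}$ and write $\rho=\rho_{k_0}$. Here $W=W^{k_0+1}(\pi/2)$, $r=\tau\rho$, $g=g_1\le\rho^{24}$ and $\eta\le\rho^4$. From (19) we get $\int w\,d\mathbb P\le C\rho^4$ and $\bar t\le Cg$. The latter implies $\delta\le Cg^{1/10}\le C\rho^2$. By (27), on $\mathcal P$,
$$
r-\bar p\le\frac r4+\frac{(\bar p-r)^2}{r}\le\frac r4+\frac{3w}{r^2}.
$$
So (15) gives $\langle n_0\rangle\ge3r/4-C\rho^2\ge\rho_{k_0}/2$, since $k_0$ is large. The particle number is conserved afterwards. Hence
$$
\langle\psi(1),n_0\psi(1)\rangle\ge\rho_{k_0}/2 . \tag{36}
$$

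To pass to larger volumes we use the Lieb–Robinson bound for bounded, time-dependent interactions of finite range [NSY, Section 3]. It implies that the evolution of a single-site observable over a time $T$ differs in norm by at most $Ce^{CT-cL}$ from its evolution in the surrounding interval of $L$ sites. Here $T=2/\varepsilon$ and $L\ge\varepsilon^{-2}$, so the error tends to zero. Therefore (36) holds, up to $o(1)$, on all longer rings and on the infinite chain.

So far $\varepsilon$ was restricted to the windows (34). Take a second chain, constructed with $20k_0$ in place of $k_0$. Its couplings are $g_j^{20}$, so its windows are $[g_{j+1}^2,g_j^{40}]$. The two families of windows cover all small $\varepsilon$. Let $h(s)$ be the sum of the two interactions on $\mathbb C^4\otimes\mathbb C^4$, and let $\Phi(s)$ be the tensor product of the two vectors $\phi(s)$. Then $h(1)\ge1-|\Phi(1)\rangle\langle\Phi(1)|$, and this projection dominates $n_0$ of either chain. This gives (32) with the lower bound $\rho_{20k_0}/2$.

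For $d>1$ we place such a double chain on every line parallel to the first axis. The restriction of a ground state to one of the decoupled chains is a ground state of that chain, and is therefore the pure product state. So (i) and (ii) follow from Proposition 5. $\square$

*Proof of Lemma 9.* Constants may now depend on everything except $j$ and $\varepsilon$. Let $\chi(s)\in\mathfrak h$ solve
$$
i\varepsilon\chi'=\mu\,n^\phi\chi\quad\text{for }s\le0,\qquad\chi(-1)=e_0,
$$
and put $\chi(s)=\chi(0)$ for $s\ge0$. We show that $\chi$ follows $\phi$ up to the midpoint $s_*$ of $J_j$ and is frozen afterwards.

Since $\phi$ is real, $\langle\phi',\phi\rangle=0$. Hence
$$
\langle\phi,\chi\rangle'=\langle\phi',\chi\rangle=\frac{i\varepsilon}{\mu}\langle\phi',\chi'\rangle .
$$
On each $J_i$ with $i<j$, the vector $\phi$ moves only while $\mu$ is constant and at least $g_j$. Integration by parts therefore gives, for $s\le s_*$,
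$$
|\langle\phi,\chi\rangle-1|\le2\varepsilon\int_{-1}^{s_*}\big|(\phi'/\mu)'\big|\,ds\le C\,\frac{\varepsilon\,j}{g_j\,\rho_{k_j}^{1/2}}\le g_j^{1/2}.
$$
So $\|\chi-\phi\|\le2g_j^{1/4}$ up to time $s_*$, and $\phi(s_*)=\xi^{k_j}$. For $s\ge s_*$ we have $\|\chi'\|\le g_{j+1}/\varepsilon\le g_j$, and thus
$$
\|\chi(s)-\xi^{k_j}\|\le3g_j^{1/4}. \tag{37}
$$
For these times both $\phi(s)$ and $\xi^{k_j}$ lie within $C\rho_{k_j}^{1/2}$ of $e_0$. It follows that $\|n^\phi\chi\|\le C\rho_{k_j}^{1/2}$ for all $s$, and so
$$
\|u_x^\phi\,\chi^{\otimes L}\|\le\big(C\rho_{k_j}^{1/2}\big)^m\le\rho_{k_j}^{m/10}=g_{j+1}.
$$

The terms $t_x$ annihilate $\chi^{\otimes L}$, and $g(s)\le g_{j+1}$ for $0<s\le s_{k_j+1}$. Hence, up to the time $s_{k_j+1}$, the vector $\chi^{\otimes L}$ solves the Schrödinger equation with an error of norm at most $CLg_{j+1}$. By Duhamel's formula,
$$
\|\psi-\chi^{\otimes L}\|\le C\varepsilon^{-3}g_{j+1}.
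$$
Because $t$ and $u$ are projections, this implies $\bar t+\bar u\le C\varepsilon^{-6}g_{j+1}^2$ at $s=s_{k_j+1}$. At that time $g=g_{j+1}$, and the symbol of $W$ vanishes at $\xi^{k_j}$. Using (37) and (34) we arrive at
$$
\eta(s_{k_j+1})\le C\big(\varepsilon^{-6}g_{j+1}+g_j^{1/4}\big)\le C\big(g_j^{160}+g_j^{1/4}\big)\le g_j^{1/6}
$$
for large $j$. $\square$
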